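\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Prob}{{\bf P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\col}{{\rm col}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\supp}{{\rm supp}}
\def\proofof#1{\medbreak\noindent{\bf Proof of #1.} }
\def\pf{\medbreak\noindent{\bf Proof.} }

\title{Finitely dependent colorings can beat every factor of iid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $k$ we construct a Cayley graph that has an automorphism-invariant finitely dependent proper $4$-coloring, but no proper $k$-coloring that is a factor of iid. On quasi-transitive graphs the same gap occurs with $3$ colors, or with $4$ colors and dependence range $2$. The lower bound is a Borsuk--Ulam argument for factors of iid on a product of trees. The construction also gives an invariant finitely dependent $4$-coloring of every bipartite transitive graph of polynomial growth.
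\end{abstract}

\bigskip

Let $G$ be a connected, locally finite graph. A {\it random $k$-coloring} of $G$ is a process $(X_v)_{v\in V(G)}$ with values in $[k]=\{1,\ldots,k\}$. It is {\it proper} if almost surely no edge is monochromatic, and {\it invariant} if its law is preserved by every automorphism of $G$. It is {\it $r$-dependent} if its restrictions to any two sets at distance greater than $r$ are independent, and {\it finitely dependent} if this holds for some $r$. It is a {\it factor of iid} if it is a measurable function of iid labels on the vertices, and this function commutes with the automorphisms of $G$. No bound is put on how far the function may look.

Finite dependence and being a factor of iid are two ways of saying that a coloring has no long-range order. Our main result is that the first can be arbitrarily cheaper than the second.

\begin{theorem}\label{main}
For every $k$ there is a bipartite Cayley graph $G$ of degree $5^{k+1}$ such that
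\begin{itemize}
\item[(i)] $G$ has an invariant finitely dependent proper $4$-coloring;
\item[(ii)] $G$ has no proper $k$-coloring that is a factor of iid. Moreover, there is a $\delta>0$ such that in every factor of iid $k$-coloring of $G$ some edge is monochromatic with probability at least $\delta$.
\end{itemize}
\end{theorem}

In particular, for $k\geq 4$ the coloring in (i) is not even a weak limit of factors of iid.

The method behind (i) is not specific to our example. Call a graph {\it doubling} if there is a $D$ such that, for every $R\geq1$, no ball of radius $2R$ contains more than $D$ vertices at pairwise distances greater than $R$. Transitive graphs of polynomial growth are doubling, because their balls of radius $r$ have size of order $r^d$ for some integer $d$ (see \cite{Tr}).

\begin{theorem}\label{doubling}
Every bipartite doubling graph has an invariant finitely dependent proper $4$-coloring.
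\end{theorem}

Four colors are needed already for $\Z^2$ \cite{HSW}. If we allow finitely many orbits of vertices, then the gap in Theorem \ref{main} can be achieved with the fewest possible colors, or with the shortest possible range (see Remark \ref{sharp}).

\begin{theorem}\label{quasi}
For every $k$ there are unimodular quasi-transitive graphs $G_1$ and $G_2$ with no factor of iid proper $k$-coloring, such that $G_1$ has an invariant finitely dependent proper $3$-coloring and $G_2$ has an invariant $2$-dependent proper $4$-coloring.
\end{theorem}

Our constructions start from the following consequence of a theorem of Tim\'ar \cite{Ti}, which builds on the colorings of $\Z$ by Holroyd and Liggett \cite{HL}. See also \cite{A}.

\begin{theorem}[\cite{Ti}]\label{timar}
Every graph of bounded degree has an invariant finitely dependent proper coloring with finitely many colors.
\end{theorem}

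For the lower bound we need Ky Fan's lemma.

\begin{theorem}[\cite{Fan}]\label{fan}
Let $\Sigma$ be an iterated barycentric subdivision of the boundary of the $(k+1)$-dimensional cross-polytope. Give each vertex a sign, and a magnitude from a linearly ordered set. Suppose that antipodal vertices have equal magnitudes and opposite signs, and that adjacent vertices have different magnitudes. Then there is an odd number of antipodal pairs of $k$-simplices whose signs alternate when the vertices are listed by magnitude.
\end{theorem}

Holroyd \cite{H2} found an isometry-invariant finitely dependent $4$-coloring of $\Z^d$, and Theorem \ref{doubling} extends this existence result to all bipartite transitive graphs of polynomial growth. Holroyd's coloring is a factor of iid, and Tim\'ar \cite{Ti} showed that every graph of bounded degree has a proper coloring that is both finitely dependent and a factor of iid. Spinka \cite{Sp} proved that on an amenable transitive graph every invariant finitely dependent process is a finitary factor of iid. He asked whether such processes are factors of iid on nonamenable transitive graphs; for trees this is a question of Lyons \cite{Ly}. Theorem \ref{main} gives a negative answer for transitive graphs, but its point is the size of the failure: the number of colors that a factor of iid needs is not bounded by any function of the number that a finitely dependent coloring needs. We prove nothing about trees. See \cite{CT} for recent work on which constraints admit finitely dependent solutions, and \cite{LN} for the chromatic number of factors of iid.

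Here is the idea. An automorphism may exchange the two sides of a bipartite graph. A factor of iid must respond to this exchange by an exchange of its labels, which is an involution. This brings in the Borsuk--Ulam theorem, as in Lov\'asz's bound for the chromatic number \cite{Lo}. A finitely dependent coloring only has to be symmetric in law, and we produce the symmetry by adding $1$ to iid labels in $\Z_N$. For a highly composite $N$ the Borsuk--Ulam obstruction disappears.

The failure of Borsuk--Ulam type theorems for cyclic groups of composite order is well known \cite{St,Ba,Me}, and Lemma \ref{sphere} is a crude form of it; see \cite{Ra} for a related use in graph coloring. Our lower bound combines Popa's use of a deformation and a spectral gap \cite{Po} with Gromov's filling argument \cite{Gr}. Lemma \ref{filling} is an expansion inequality for small cochains, in the spirit of \cite{KKL,EK}, with measurable coefficients as in \cite{GT}. The graphs $\Lambda_\ell$ below look locally like a Cayley graph of the lamplighter group, and their use was suggested by the results on that group in \cite{CJ}.

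\bigskip

Let $J_N$ be the join of $D$ copies of $\Z_N$. Its points are the formal convex combinations $\sum_{i=1}^D t_i\,(i,a_i)$ with $a_i\in\Z_N$. Write $z+1$ for the point obtained from $z\in J_N$ by adding $1$ to every $a_i$. This defines a free action of $\Z_N$.

\begin{lemma}\label{sphere}
For every $D$ there is an even $N$ and a continuous $\Psi:J_N\to\Sph^2$ with $\Psi(z+1)=-\Psi(z)$.
\end{lemma}

\pf
For even $N$, let the generator $g$ of $\Z_N$ act on $\Sph^2$ by the antipodal map, and let $E_N$ be a contractible free $\Z_N$-CW complex. The complex $J_N$ maps equivariantly to the $(D-1)$-skeleton of $E_N$. So it is enough to show that for every $j\geq2$ there is an even $N$ for which the $j$-skeleton of $E_N$ maps equivariantly to $\Sph^2$. For $j=2$ any even $N$ works, since $\Sph^2$ is simply connected.

Suppose that $f$ is such a map for $j$ and $N$, and let $A=\pi_j(\Sph^2)$. Obstruction theory \cite[Section II.3]{tD} assigns to $f$ a class in $H^{j+1}(\Z_N;A)$. If this class is zero, then there is an equivariant map on the $(j+1)$-skeleton. Compose $f$ with a cellular map $E_{N^2}\to E_N$ that is equivariant with respect to the quotient map $\Z_{N^2}\to\Z_N$. The class of the composition is the image of the class of $f$ under the induced map $H^{j+1}(\Z_N;A)\to H^{j+1}(\Z_{N^2};A)$. We check that this induced map is zero in every degree $i\geq3$.

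In the standard periodic resolution an $i$-cochain is an element $a\in A$. The coboundary maps for $\Z_N$ are alternately $g-1$ and $\nu=1+g+\cdots+g^{N-1}$, and those for $\Z_{N^2}$ are $g-1$ and $N\nu$. Hence the induced map is multiplication by $N^{\lfloor i/2\rfloor}$. If $i\geq4$ is even, a cocycle satisfies $ga=a$, so $N^2a=N\nu a$ is a coboundary for $\Z_{N^2}$. If $i\geq3$ is odd, a cocycle satisfies $\nu a=0$, so $Na=(N-\nu)a\in(g-1)A$ is a coboundary.
\qed\medbreak

We turn this into a coloring rule. Its input is a probability vector $p$ with at most $D$ atoms, a function $\alpha$ from the nonempty subsets of $\supp\,p$ to $\Z_N$, and a sign $\eps\in\{\pm1\}$.

\begin{lemma}\label{rule}
For every $D$ there are $N$, $\eta>0$ and a rule $\col(p,\alpha,\eps)\in[4]$, not affected by renaming the atoms, with the following properties.
\begin{itemize}
\item[(a)] $\col(p,\alpha+1,\eps)=\col(p,\alpha,-\eps)$.
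\item[(b)] If $p$ and $p'$ are supported on a common set of at most $D$ points, $\alpha$ is defined on the nonempty subsets of this set, and $\|p-p'\|_1\leq\eta$, then $\col(p,\alpha,1)\neq\col(p',\alpha,-1)$.
\end{itemize}
\end{lemma}

\pf
Let $p_1\geq\cdots\geq p_D\geq p_{D+1}=0$ be the weights of $p$, padded with zeros, and let $t_i=i(p_i-p_{i+1})$. The $t_i$ sum to $1$. When $t_i>0$, the set $S_i$ of the $i$ heaviest atoms is well defined. With $N$ and $\Psi$ from Lemma \ref{sphere}, put
$$\Phi(p,\alpha)=\Psi\Big(\sum_{i:\,t_i>0}t_i\,(i,\alpha(S_i))\Big).$$
Then $\Phi(p,\alpha+1)=-\Phi(p,\alpha)$. For a fixed set of $D$ points and a fixed $\alpha$, the argument of $\Psi$ is a simplicial map on the barycentric subdivision of the simplex of probability vectors. So $\Phi$ is uniformly continuous in $p$, and there are only finitely many $\alpha$ to consider.

Partition $\Sph^2$ into four numbered sets of Euclidean diameter at most $2-\gamma$, where $\gamma>0$, using the faces of an inscribed regular tetrahedron. Let $\col(p,\alpha,\eps)$ be the number of the set that contains $\eps\,\Phi(p,\alpha)$. Then (a) holds. Choose $\eta$ so that $|\Phi(p,\alpha)-\Phi(p',\alpha)|<\gamma$ in the situation of (b). Then $\Phi(p,\alpha)$ and $-\Phi(p',\alpha)$ are at distance greater than $2-\gamma$, which gives (b).
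\qed\medbreak

The probability vectors will come from nets. Let $Q$ be a metric space, and let $\kappa:Q\to[q]$ take different values on distinct points at distance at most $R$. For $j=1,\ldots,q$ in turn, select every point with $\kappa=j$ that is at distance greater than $R$ from all points selected in earlier steps. Call the resulting set the {\it net}. Its points are at pairwise distances greater than $R$, and every point of $Q$ is within distance $R$ of it. Whether a point is in the net is determined by the ball of radius $qR$ around it in $Q$ and the values of $\kappa$ there.

For $z\in Q$, give each point $w$ of the net the weight $\max\{2R-\dist(w,z),0\}$. The total weight is at least $R$; in our applications it is finite. Let $p(Q,z)$ be the normalized vector. If $\dist(z,z')\leq1$ and the ball of radius $2R$ around $z$ contains at most $D$ points of the net, then $p(Q,z)$ and $p(Q,z')$ are both supported on these points. Each weight changes by at most $1$, so
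\begin{equation}\label{slow}
\|p(Q,z)-p(Q,z')\|_1\leq 2D/R.
\end{equation}

\proofof{Theorem \ref{doubling}}
A bipartite doubling graph has bounded degrees, by the case $R=1$ of the definition. Take $N$ and $\eta$ from Lemma \ref{rule} for the doubling constant $D$, and an integer $R\geq2D/\eta$. Apply Theorem \ref{timar} to the graph that joins distinct vertices of $G$ at distance at most $R$, and call the coloring $\kappa$. Independently, give the finite nonempty sets $S\subset V(G)$ iid uniform labels $\alpha(S)\in\Z_N$. Fix a proper $2$-coloring $\eps:V(G)\to\{\pm1\}$, and define
$$X_v=\col\big(p(V(G),v),\alpha,\eps(v)\big).$$
This coloring is proper by (\ref{slow}) and Lemma \ref{rule}(b). It is finitely dependent, because $X_v$ is determined by $\kappa$ on a ball of fixed radius around $v$ and by the labels of the subsets of that ball. An automorphism preserves the law of $(\kappa,\alpha)$, and takes $\eps$ to $\eps$ or $-\eps$. By Lemma \ref{rule}(a), changing $\eps$ to $-\eps$ has the same effect as changing $\alpha$ to $\alpha+1$, which preserves the law. So $X$ is invariant.
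\qed\medbreak

We now define the graph of Theorem \ref{main}. Let $F$ be the free group on two generators, and let $T$ be its Cayley tree, with edges directed from $g$ to $gs$ for the generators $s$. Let $\Lambda_\ell$ be the graph whose vertices are the directed paths of length $\ell$ in $T$, with an edge from $(x_0,\ldots,x_\ell)$ to $(x_1,\ldots,x_{\ell+1})$ for every directed path of length $\ell+1$. It is $4$-regular and bipartite, and $\Lambda_0=T$. The group $F$ acts on it freely, with finitely many orbits.

For $n,\ell\geq1$ let $W=V(\Lambda_\ell)^n$. Write $x\approx y$ if $x,y\in W$ are equal or adjacent in each coordinate. Let $G(n,\ell)$ be the graph on $W\times\{\pm1\}$ in which
$$(x,\eps)\sim(y,-\eps)\qquad\text{whenever }x\approx y.$$
It is bipartite and has degree $5^n$.

\begin{lemma}\label{aut}
The graph $G(n,\ell)$ is a connected Cayley graph. Each of its automorphisms has the form $(x,\eps)\mapsto(gx,\eps)$ or $(x,\eps)\mapsto(gx,-\eps)$, where $g$ permutes the coordinates and applies an automorphism of the undirected tree $T$ in each. (Paths are regarded here as subgraphs of $T$.)
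\end{lemma}

\pf
Consider a $4$-cycle of $\Lambda_\ell$. Going around it we pass two edges forwards and two backwards, as one sees from the homomorphism $F\to\Z$ that sends both generators to $1$. A directed walk of two steps in $\Lambda_\ell$ is determined by its endpoints, because $T$ is a tree. So the directions alternate. It follows that the $4$-cycles correspond to the vertices $w$ of $\Lambda_{\ell-1}$: the cycle consists of the two backward and the two forward extensions of $w$. Each edge lies on exactly one $4$-cycle. Each vertex lies on exactly two, those of its two subpaths of length $\ell-1$. Thus the intersection graph of the $4$-cycles is $\Lambda_{\ell-1}$. By induction, $\Lambda_\ell$ is connected and each of its automorphisms is induced by an automorphism of $T$. Hence $G(n,\ell)$ is also connected.

Let $B=\Z_2^\ell$, with basis $b_1,\ldots,b_\ell$, and let $P$ be the HNN extension of $B$ given by $tb_it^{-1}=b_{i+1}$ for $i<\ell$. Its Bass--Serre tree, with edges directed from $gB$ to $gtB$, has all indegrees and outdegrees equal to $2$, so we can identify it with $T$. An element $b\in B$ fixes the vertex $tB$ only if $b\in\langle b_2,\ldots,b_\ell\rangle$, and then $t^{-1}bt$ is obtained by lowering the indices. Repeating this, only the identity fixes the path $(B,tB,\ldots,t^\ell B)$. There are $2^\ell=|B|$ directed paths of length $\ell$ that start at $B$. So $P$ acts simply transitively on $V(\Lambda_\ell)$, and $G(n,\ell)$ is a Cayley graph of $P^n\times\Z_2$.

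Let $A$ be the adjacency matrix of $\Lambda_\ell$. The matrix $(I+A)^3$ has entries $13$ on the diagonal and $11$ on the edges; here we use that each edge is on one $4$-cycle. So if $x\approx y$ differ in $j$ coordinates, there are $13^{n-j}11^j$ walks of length $3$ from $(x,\eps)$ to $(y,-\eps)$. Automorphisms therefore preserve $j$. From $j=0$ and connectedness, an automorphism has the form $(x,\eps)\mapsto(\varphi x,\pm\eps)$ with a fixed choice of sign. From $j=1$, the map $\varphi$ preserves both $\approx$ and the edges of the Cartesian power of $\Lambda_\ell$.

Two distinct Cartesian edges $xy$ and $xz$ change the same coordinate if and only if $y\not\approx z$. So at each $x$ the map $\varphi$ induces a permutation of the coordinates. If the two edges change different coordinates, then $y$ and $z$ have exactly two common Cartesian neighbors, namely $x$ and the fourth corner of the square. Hence $\varphi$ takes such squares to such squares, and the permutations at $x$ and at $y$ agree. The permutation is therefore constant. After undoing it, the $i$'th coordinate of $\varphi x$ depends only on the $i$'th coordinate of $x$, through an automorphism of $\Lambda_\ell$.
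\qed\medbreak

\proofof{Theorem \ref{main}(i)}
Let $n=k+1$ and $D=4^n$. Take $N$ and $\eta$ from Lemma \ref{rule}, and an integer $R\geq2D/\eta$. Give $V(T)^n$ the maximum metric. Apply Theorem \ref{timar} to the graph that joins distinct points of $V(T)^n$ at distance at most $R$. This gives a finitely dependent $q$-coloring $\kappa$ whose law is invariant under isometries. Independently, give the finite nonempty subsets of $V(T)^n$ iid uniform labels $\alpha$ in $\Z_N$. Only now do we choose $\ell$: let
$$M=(q+2)R+1,\qquad \ell=2M,\qquad G=G(n,\ell).$$

A point $x\in W$ consists of $n$ paths. Their product $Q(x)\subset V(T)^n$ is isometric to the box $\{-M,\ldots,M\}^n$. Let $z(x)$ be its center. Construct the net of $Q(x)$ from the restriction of $\kappa$, and define
$$X_{(x,\eps)}=\col\big(p(Q(x),z(x)),\alpha,\eps\big).$$
The ball of radius $2R$ around $z(x)$ in $Q(x)$ is covered by $4^n$ boxes of diameter $R$, so it contains at most $D$ points of the net.

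Let $x\approx y$. Then $z(x)$ and $z(y)$ are at distance at most $1$, and $Q(x)$ and $Q(y)$ have the same points within distance $M-1=(q+2)R$ of $z(x)$. So their nets agree within distance $2R$ of $z(x)$, and $p(Q(y),z(y))=p(Q(x),z(y))$. By (\ref{slow}) and Lemma \ref{rule}(b), $X$ is proper.

The color of $(x,\eps)$ is determined by $\kappa$ on $Q(x)$ and by the labels of the subsets of $Q(x)$. Since $\Lambda_\ell$ is connected and has finitely many $F$-orbits, paths at bounded distance in $T$ are at bounded distance in $\Lambda_\ell$. Thus vertices that are far apart in $G$ have boxes that are far apart in $V(T)^n$, and $X$ is finitely dependent.

Finally, the maps $g$ of Lemma \ref{aut} are isometries of $V(T)^n$, with $Q(gx)=gQ(x)$ and $z(gx)=gz(x)$. They preserve the law of $(\kappa,\alpha)$. The change of sign preserves the law of $X$ by Lemma \ref{rule}(a). So $X$ is invariant.
\qed\medbreak

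The proof of (ii) uses the group $H=F_1\times\cdots\times F_n$, a product of $n$ copies of $F$. Let $H$ act by shifts on a space $(\Omega,\Prob)$ of iid labels indexed by $H$. Let $\M$ be the set of measurable functions $f:\Omega\to\Z_2$ modulo null sets, with $|f|=\Prob(f\neq0)$ and $(hf)(\omega)=f(h^{-1}\omega)$. All sums in $\M$ are taken mod $2$.

The representation of each $F_j$ on the mean zero functions in $L^2(\Omega)$ is a multiple of the regular representation (see \cite{LN}). So by Kesten's theorem \cite{Ke}, the operator of simple random walk on $F_j$ has norm at most $\lambda=\sqrt3/2$ on these functions. Applying its $r$'th power, we find that for all events $A,B$ there is a $t\in F_j$ of word length at most $r$ with
\begin{equation}\label{mix}
\Prob(A\cap tB)\leq\Prob(A)\Prob(B)+\lambda^r\sqrt{\Prob(A)\Prob(B)}.
\end{equation}

For $m\leq n$, let $C_m^i$ be the set of functions $f$ that assign an element $f(\sigma)\in\M$ to every set $\sigma$ of $i$ generators taken from $i$ different groups among $F_1,\ldots,F_m$. Thus $C^0_m=\M$, and we put $C_m^{-1}=0$. Define
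$$|f|=\sum_\sigma|f(\sigma)|,\qquad (df)(\sigma)=\sum_{s\in\sigma}(1+s)f(\sigma\setminus\{s\}).$$
Then $dd=0$. Geometrically, $\sigma$ is the cube of $T^m$ spanned by these generators at the identity. Its faces are the cubes $\sigma\setminus\{s\}$ and their translates by $s$, and $d$ is the coboundary operator on equivariant random cochains.

\begin{lemma}\label{filling}
For every $1\leq m\leq n$ there are $\delta_m>0$ and $K_m\geq1$ with the following property. If $0\leq i\leq m-1$ and $f\in C_m^i$ has $|f|\leq\delta_m$, then there is an $e\in C_m^{i-1}$ with
$$|e|\leq K_m|f|\qquad\text{and}\qquad|f+de|\leq K_m|df|.$$
\end{lemma}

\pf
We will use the identities $1+tt'=(1+t)+t(1+t')$ and $1+s^{-1}=s^{-1}(1+s)$ to pass from generators to words.

Let $i=0$ and $|f|\leq1/4$. Apply (\ref{mix}) in $F_1$, with $r=10$ and $A=B=\{f\neq0\}$. This gives a $t$ with $\Prob(A\cap tA)\leq|f|/2$. So $|f|\leq|(1+t)f|\leq10|df|$, as required. In particular the lemma holds for $m=1$.

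We continue by induction on $m$. Let $1\leq i\leq m-1$ and $K=K_{m-1}$. The group $F_m$ acts on $C_{m-1}^*$, preserving norms and commuting with $d$. Write $f=(u,(v_s))$, where $u\in C_{m-1}^i$ is the restriction of $f$ and $v_s\in C_{m-1}^{i-1}$ is given by $v_s(\sigma)=f(\sigma\cup\{s\})$, for the two generators $s$ of $F_m$. The components of $df$ are
$$du\qquad\text{and}\qquad\psi_s=(1+s)u+dv_s.$$
We claim that if $\delta_m$ is small enough, then there is a $g\in C_{m-1}^{i-1}$ with
\begin{equation}\label{claim}
|g|\leq6K|f|\qquad\text{and}\qquad|u+dg|\leq K'|df|,
\end{equation}
where $K'$ depends only on $m$.

The claim implies the lemma. Indeed, $v_s'=v_s+(1+s)g$ has norm at most $13K|f|$, and $dv_s'=\psi_s+(1+s)(u+dg)$ has norm at most $(1+2K')|df|$. Its degree is $i-1\leq m-2$. So if $13K\delta_m\leq\delta_{m-1}$, induction gives $h_s$ with $|h_s|\leq K|v'_s|$ and $|v_s'+dh_s|\leq K|dv'_s|$. For $e=(g,(h_s))$ we have $f+de=(u+dg,(v'_s+dh_s))$, and both bounds follow.

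If $i\leq m-2$, then (\ref{claim}) is the induction hypothesis applied to $u$. So let $i=m-1$. Put $R=\lceil96K\rceil$, and let $\beta$ be the size of the ball of radius $R$ in the word metric of $F_1\times\cdots\times F_{m-1}$. Choose first $r$ and then $\delta_m$ so that
$$2^{m-1}\beta(\delta_m+\lambda^r)\leq1/8,\qquad(r+12K)\delta_m\leq\delta_{m-1}.$$
Suppose that $|g|\leq6K|f|$, and that $u'=u+dg$ satisfies $4r|df|<|u'|\leq|f|$. We will find a $g'$ with
\begin{equation}\label{halve}
|g'|\leq3K|u'|\qquad\text{and}\qquad|u'+dg'|\leq|u'|/2.
\end{equation}
Starting from $g=0$ and repeatedly replacing $g$ by $g+g'$, we then keep $|g|\leq3K(1+\frac12+\cdots)|u|\leq6K|f|$. Either we reach $|u'|\leq4r|df|$, or $df=0$ and we can pass to the limit. In both cases (\ref{claim}) follows.

Let $A_0\subset\Omega$ be the event that some $u'(\sigma)$ is nonzero. Let $A_j$ be the union of its translates by the elements of $F_1\times\cdots\times F_{m-1}$ of length at most $j$. Then $\Prob(A_0)\leq|u'|$ and $\Prob(A_R)\leq\beta|u'|$. By (\ref{mix}) there is a $t\in F_m$ of length at most $r$ with
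\begin{equation}\label{apart}
2^{m-1}\Prob(A_R\cap tA_0)\leq2^{m-1}\beta(|u'|+\lambda^r)|u'|\leq|u'|/8.
\end{equation}
Summing the relations $(1+s)u=dv_s+\psi_s$ along the word $t$, and adding $d((1+t)g)$, we get
$$(1+t)u'=dv+\psi,\qquad|v|\leq(r+12K)|f|\leq\delta_{m-1},\qquad|\psi|\leq r|df|\leq|u'|/4.$$
So $|dv|\leq3|u'|$. The degree of $v$ is $m-2$. By induction we can add a coboundary to $v$ and obtain $b\in C_{m-1}^{m-2}$ with
$$db=u'+tu'+\psi,\qquad|b|\leq3K|u'|.$$
It is essential that this bound does not involve $r$.

We now cut $b$ between the supports of $u'$ and $tu'$. Let $\chi_j$ be the indicator of $A_j$, acting on cochains by multiplication. Then
$$\big(d(\chi_jb)+\chi_j\,db\big)(\sigma)=\sum_{s\in\sigma}(\chi_j+s\chi_j)\cdot s\,b(\sigma\setminus\{s\}).$$
The function $\chi_j+s\chi_j$ vanishes outside $A_{j+1}\setminus A_{j-1}$, so at any point of $\Omega$ it is nonzero for at most two values of $j$. Each set $\sigma\setminus\{s\}$ arises from two sets $\sigma$. Hence for some $1\leq j\leq R$,
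$$|d(\chi_jb)+\chi_j\,db|\leq4|b|/R\leq|u'|/8.$$
Moreover $\chi_j\,db=u'+\chi_j\,tu'+\chi_j\psi$. There are $2^{m-1}$ sets $\sigma$, so $|\chi_j\,tu'|\leq|u'|/8$ by (\ref{apart}). Therefore $|u'+d(\chi_jb)|\leq(\frac18+\frac18+\frac14)|u'|$, and $g'=\chi_jb$ satisfies (\ref{halve}).
\qed\medbreak

The group $\Gamma=H\times\{\pm1\}$ acts on $G(n,\ell)$, freely on the vertices and with finitely many orbits. Call a random coloring a {\it $\Gamma$-factor} if it is a $\Gamma$-equivariant measurable function of iid labels indexed by $\Gamma$. On any graph where $\Gamma$ acts in this way, a factor of iid is a $\Gamma$-factor, because the labels of the finitely many orbits can be coded together.

\proofof{Theorem \ref{main}(ii)}
Let $n=k+1$ and $G=G(n,\ell)$. We prove the statement for every $\Gamma$-factor $c:V(G)\to[k]$. Suppose that each edge is monochromatic with probability at most $\delta$. We will reach a contradiction if $\delta>0$ is smaller than a constant that depends only on $k$ and $\ell$.

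{\it A sphere of colorings.}
We may assume that $c$ is a function of standard Gaussian labels. Let $\Omega$ carry independent standard Gaussians $\zeta_i(h)$, for $h\in H$ and $0\leq i\leq k+1$. For a unit vector $s\in\Sph^k\subset\R^{k+1}$ define
$$\xi_s(h,\eps)=\frac1{\sqrt2}\Big(\zeta_0(h)+\eps\sum_{i=1}^{k+1}s_i\zeta_i(h)\Big),\qquad(h,\eps)\in\Gamma.$$
For each $s$ these are iid standard Gaussians. Let $c_s$ be the coloring computed from $\xi_s$. It is an $H$-equivariant function on $\Omega$, and
\begin{equation}\label{odd}
c_{-s}(x,\eps)=c_s(x,-\eps).
\end{equation}
The indicator that a vertex has a given color can be approximated in $L^1$ by Lipschitz functions of finitely many labels. Hence $\Prob(c_s(v)\neq c_{s'}(v))\to0$ uniformly as $|s-s'|\to0$. Choose $\Sigma$ as in Theorem \ref{fan}, subdivided at least once and projected to $\Sph^k$, so fine that this probability is at most $\delta$ for all $v$ and all adjacent vertices $s,s'$ of $\Sigma$.

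{\it A triangulation of $\Sph^k\times T^n$.}
Fix $o\in V(\Lambda_\ell)$. Join $o$ to its images under the two generators of $F$ by walks of a common length $L$, allowing pauses. Subdivide each edge of $T$ into $L$ edges. The translates of the two walks define an $F$-equivariant map from the vertices of the subdivided tree to $V(\Lambda_\ell)$. Apply it in each coordinate. The cubes of $T^n$ are now divided into small cubes, and we have an $H$-equivariant map $\iota$ from their vertices to $W$, such that $\iota x\approx\iota y$ whenever $x$ and $y$ belong to a common small cube.

Each vertex of $\Sigma$ is the barycenter of a simplex of the previous subdivision. Order the vertices of each simplex of $\Sigma$ by the dimensions of these simplices. Order the ends of each small edge by the direction of $T$. Triangulate each product of a simplex of $\Sigma$ and a small cube by the chains of the product order. This gives a triangulation of $\Sph^k\times T^n$ that is invariant under $H$ and under $s\mapsto-s$. The vertices of each simplex are linearly ordered, consistently with faces and with these symmetries.

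Give the vertex $(s,x)$ the magnitude $\mu=\min\{c_s(\iota x,1),c_s(\iota x,-1)\}$, and the sign $\eps$ for which $c_s(\iota x,\eps)=\mu$. If both signs qualify, decide by a fixed odd function of $s$. By (\ref{odd}), replacing $s$ by $-s$ keeps the magnitude and reverses the sign. List the vertices of a simplex by magnitude, breaking ties by the linear order, and call the simplex {\it alternating} if the signs alternate in this list.

An alternating $k$-simplex has $k+1$ vertices and at most $k$ different magnitudes. So two of its vertices $(s,x)$ and $(s',y)$ have equal magnitudes and opposite signs, that is, $c_s(\iota x,\eps)=c_{s'}(\iota y,-\eps)$ for some $\eps$. Then either $c_s$ and $c_{s'}$ differ at $(\iota y,-\eps)$, or the edge from $(\iota x,\eps)$ to $(\iota y,-\eps)$ is monochromatic in $c_s$. Summing over pairs of vertices and over $\eps$, a given $k$-simplex is alternating with probability at most $2k(k+1)\delta$.

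{\it A small cocycle.}
For a $j$-simplex $\theta$ of $\Sigma$, define $Z(\theta)\in C_n^{k-j}$ as follows: $Z(\theta)(\sigma)$ is the parity of the number of alternating $k$-simplices in $\theta\times\sigma$. Here $\sigma$ is regarded as a cube of $T^n$ at the identity. We have
$$Z(-\theta)=Z(\theta),\qquad|Z(\theta)|\leq C\delta.$$
The constant $C$ depends only on $k$ and $L$, and not on the mesh of $\Sigma$.

Every $(k+1)$-simplex has an even number of alternating facets. Indeed, if its list of signs has at most one pair of equal neighbors, then exactly two deletions make it alternating, and otherwise none does. Sum this over the $(k+1)$-simplices in $\theta\times\sigma$, for a cube $\sigma$ of dimension $k+1-j$. Interior facets cancel, and by equivariance we get
\begin{equation}\label{cocycle}
dZ(\theta)=\sum_{\theta'\in\partial\theta}Z(\theta'),
\end{equation}
where $\partial\theta$ is the set of facets of $\theta$, empty for a vertex.

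{\it Filling.}
For $j=0,1,\ldots,k$ in turn, we construct $Y(\theta)\in C_n^{k-j-1}$ for the $j$-simplices $\theta$, so that $Y(-\theta)=Y(\theta)$, $|Y(\theta)|\leq C_j\delta$, and
\begin{equation}\label{fill}
dY(\theta)=Z(\theta)+\sum_{\theta'\in\partial\theta}Y(\theta').
\end{equation}
Suppose that this has been done below dimension $j$, and call the right side of (\ref{fill}) $f$. By (\ref{cocycle}) and the earlier cases of (\ref{fill}),
$$df=\sum_{\theta'\in\partial\theta}\ \sum_{\theta''\in\partial\theta'}Y(\theta'')=0,$$
since each $\theta''$ occurs twice. Also $|f|\leq(C+(j+1)C_{j-1})\delta$, with $C_{-1}=0$, and $f$ has degree $k-j\leq n-1$. For small $\delta$, Lemma \ref{filling} gives $Y(\theta)$, with $C_j=K_n(C+(j+1)C_{j-1})$. The cochain $f$ is the same for $\theta$ and $-\theta$, so we can make the same choice for both. The required smallness of $\delta$ depends only on $k$ and $L$.

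For $j=k$ we have $Y(\theta)\in C_n^{-1}=0$. So (\ref{fill}) says that almost surely
$$Z(\theta)=\sum_{\theta'\in\partial\theta}Y(\theta')$$
for every $k$-simplex $\theta$. Sum this over one $\theta$ from each antipodal pair. Each antipodal pair of $(k-1)$-simplices contributes two equal terms, so the right side sums to $0$. The left side sums to the parity of the number of antipodal pairs of alternating $k$-simplices in the copy of $\Sigma$ over the identity of $T^n$. This parity is $1$ by Theorem \ref{fan}, applied with the magnitudes $(\mu,\text{dimension})$ in lexicographic order. This is the desired contradiction.
\qed\medbreak

The step from four colors to three uses a known property of iterated arc graphs \cite{PR,RT}.

\proofof{Theorem \ref{quasi}}
Take $G$, $\Gamma$ and the $4$-coloring $X$ from the proof of Theorem \ref{main}, with $2^{2^k}$ in place of $k$. Let $G'$ be the graph whose vertices are the walks $(u,v,w)$ of length $2$ in $G$, with $(u,v,w)$ adjacent to $(v,w,z)$. Color $(u,v,w)$ by $X_v$ if $X_v\neq4$, and otherwise by the least color in $[3]\setminus\{X_u,X_w\}$. This is a proper $3$-coloring of $G'$ with a $\Gamma$-invariant law.

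Conversely, let $c$ be a proper $k$-coloring of $G'$. Put $A(u,v)=\{c(u,v,w):w\sim v\}$ and $B(u)=\{A(u,v):v\sim u\}$. Then $c(u,v,w)\in A(u,v)\setminus A(v,w)$, and so $A(u,v)\in B(u)\setminus B(v)$. Thus $B$ is a proper $2^{2^k}$-coloring of $G$. It follows that no proper $k$-coloring of $G'$ is a $\Gamma$-factor.

Next we remove any extra symmetries of $G'$. Choose ordered pairs $(u_i,v_i)$, $i=1,\ldots,m$, of distinct vertices of $G'$ whose $\Gamma$-translates form a connected graph on $V(G')$. For every $i$ and every $\gamma\in\Gamma$, add a path $\gamma u_i,y,y',\gamma v_i$ with two new vertices. Attach $\Delta+2i$ leaves to $y$ and $\Delta+2i+1$ leaves to $y'$, where $\Delta$ exceeds the resulting degrees of the old vertices. Call this graph $G_1$.

An automorphism of $G_1$ preserves the old vertices, and for each $i$ it preserves the set of translates of $(u_i,v_i)$. Since $\Gamma$ acts freely, each old vertex is the first member of at most one such translate and the second member of at most one. By connectedness, the automorphism agrees with an element of $\Gamma$ except on the leaves. Extend the $3$-coloring greedily, always using the least available color: first to the vertices $y$, then to the vertices $y'$, and then to the leaves. The result is proper and invariant. It is finitely dependent because $\Gamma$ acts freely and with finitely many orbits on both of the connected graphs $G$ and $G_1$, so that they are equivariantly quasi-isometric. Say that it is $r$-dependent.

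To get $G_2$, add for each $v\in V(G_1)$ a hub adjacent to all vertices within distance $r$ of $v$ in $G_1$. Attach the same large number of leaves to each hub, so that the hubs have larger degrees than all other vertices. Automorphisms of $G_2$ then restrict to automorphisms of $G_1$. Color the hubs $4$ and their leaves $1$. Vertices within distance $r$ in $G_1$ are within distance $2$ in $G_2$, so this invariant proper coloring is $2$-dependent.

The group $\Gamma$ acts on $G_1$ and $G_2$ freely and with finitely many orbits. So these graphs are quasi-transitive and unimodular, and a factor of iid proper $k$-coloring of either would restrict to a $\Gamma$-factor on $G'$.
\qed

\begin{remark}\label{sharp}
Neither three colors nor range two can be improved in Theorem \ref{quasi}. On an infinite connected graph, an invariant finitely dependent proper $2$-coloring is deterministic, and so it is a factor of iid.

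Suppose next that $G$ has an invariant $1$-dependent proper $q$-coloring, and let $A_v$ be the set of colors that have positive probability at $v$. A vertex $v$ cannot have $|A_v|$ pairwise nonadjacent neighbors $u$ with $A_u=A_v$, since these are independent and could take all the colors of $A_v$. There is also no clique of size $q+1$. So the vertices with a given value of $A_v$ induce a graph whose degrees are less than the Ramsey number $R(q,q+1)$. Color each of these graphs by \cite{KST}, with its own palette. This gives a factor of iid proper coloring of $G$ with at most $2^qR(q,q+1)$ colors.
\end{remark}

\begin{remark}
We do not know whether Theorem \ref{main} holds with three colors on a Cayley graph, or with a dependence range that does not grow with $k$.
\end{remark}

\end{document}
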